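\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\id}{\openone}

\begin{document}

\title{Exact Loss Threshold for Violating Bell's Inequality in Electromechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon loss is the main obstacle to a Bell test with an electromechanical system: the scheme of Hofer, Lehnert and Hammerer calls for a transmissivity above 90\%. Here we determine exactly how much loss a test with two settings per station can tolerate without postselection. If each arm carries at most $N$ photons, a violation is possible if and only if the transmissivity exceeds $1/(1+2^{-1/N})$. This is Eberhard's limit $2/3$ for one photon, equals $2-\sqrt2\approx0.586$ for two, and tends to $1/2$. The bound holds for any number of modes and arbitrary measurements, and it is attained with one mode per arm and qubit-based photodetection. For a second family of states we obtain the violation in closed form, including thermal mechanical noise. At cooperativities that have already been demonstrated, it persists at a transmissivity of $2/3$.
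\end{abstract}

\maketitle

\emph{Introduction}.---Micromechanical oscillators coupled to microwave circuits can now be controlled at the level of single quanta \cite{Aspelmeyer2014}. They have been cooled to the ground state \cite{Teufel2011}, entangled with travelling pulses \cite{Palomaki2013}, and used to catch and release coherent and non-Gaussian fields \cite{Palomaki2013a,Reed2017}. A Bell test would certify the quantum behavior of such an oscillator without relying on a model of the apparatus. Hofer, Lehnert and Hammerer proposed a test of the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH1969} based on electromechanical two-mode squeezing and qubit-assisted photodetection \cite{Hofer2016}, and Caprara Vivoli et al.\ gave an optical counterpart \cite{Vivoli2016}. The optomechanical test that has since been performed relies on postselected coincidences \cite{Marinkovic2018}. The hardest requirement of Ref.~\cite{Hofer2016}, which discards no runs, is a transmissivity above 90\%.

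The usual benchmark for two-setting tests is Eberhard's efficiency of $2/3$ \cite{Eberhard1993}, which is optimal when each particle is either detected intact or lost entirely \cite{Larsson2001,Massar2003}. Numerical studies of multiphoton states with displaced photon counting arrived at the same value \cite{McDermott2022}. Lower efficiencies can be reached with more settings \cite{Massar2002,Vertesi2010}. With two settings, Scala and Lupo recently went below $2/3$ by encoding a qubit in the Fock states $\ket0$ and $\ket N$, with a threshold that approaches $(\sqrt5-1)/2\approx0.618$ for large $N$ \cite{Scala2026}. No two-setting test survives a transmissivity of $1/2$ \cite{Terhal2003}. That value is reached if only one arm is lossy \cite{Zhang2020,Chakrabarty2026}, and it can be approached by error correction over unboundedly many modes \cite{Wolf2007}. To our knowledge the threshold for two lossy arms and a finite number of photons has not been determined.

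Here we find this threshold for every photon number and every pair of transmissivities. Two photons per arm already improve on $0.618$, and a single mode per arm suffices to approach $1/2$. The optimal test can be run with the detectors of Ref.~\cite{Hofer2016}. What changes is the source: a qubit prepares a non-Gaussian entangled state, half of which is stored in the mechanical oscillator.

We begin with the inequality and two families of states that violate it. We then describe the protocol and its noise model, and finally state the threshold and the violation to be expected at finite cooperativity. The proofs are given in the appendices.

\emph{Bell Inequality}.---Stations $A$ and $B$ each choose between two yes-no tests, described by projectors $A_{1},A_2$ and $B_{1},B_2$ with complements $\bar A_i$ and $\bar B_j$. In terms of $E_{ij}=\mean{(2A_i-\id)(2B_j-\id)}$, local realism requires $S:=E_{11}+E_{12}+E_{21}-E_{22}\le2$. We use the equivalent form \cite{CH1974,Hardy1993}
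\begin{equation}\label{eq:CH}
\frac{S-2}{4}=\mean{A_1B_1}-\mean{A_1\bar B_2}-\mean{\bar A_2B_1}-\mean{A_2B_2}.
\end{equation}
Arm $j\in\{A,B\}$ has transmissivity $\lambda_j>0$ and is fed with at most $N_j\ge1$ photons. The relevant parameters are
\begin{equation}\label{eq:pr}
p_j=\lambda_j^{N_j},\qquad r_j=\Big(\frac{1-\lambda_j}{\lambda_j}\Big)^{N_j}.
\end{equation}
Here $p_j$ is the probability that all of $N_j$ photons arrive, and $p_jr_j$ is the probability that all are lost.

Suppose that the first test asks whether all photons have arrived, and the second whether any have. The two middle terms of Eq.~\eqref{eq:CH} are then smaller than the first by the factors $r_B$ and $r_A$, which decay exponentially with the photon number whenever $\lambda_j>1/2$. The difficulty is the last term, which must vanish however many photons are lost. Coherent states provide a solution, because they remain pure under loss.

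Take a weak coherent state $\ket\theta$ with $\theta>0$. Let $\ket{u_j}$ and $\ket{w_j}$ be its unnormalized components with fewer than $N_j$ and with exactly $N_j$ photons. We choose the state
\begin{equation}\label{eq:psi}
\ket\psi\propto\ket{u_A}\ket{u_B}-\ket{w_A}\ket{w_B}
\end{equation}
and the tests
\begin{equation}\label{eq:tests}
A_1=\proj{N_A},\qquad A_2=\id-\proj{\sqrt{\lambda_A}\,\theta},
\end{equation}
where $\ket{N_A}$ is a Fock state and $\ket{\sqrt{\lambda_A}\,\theta}$ a coherent state. Station $B$ does the same. For one photon per arm, Eq.~\eqref{eq:psi} is the weakly entangled state $\ket{00}-\theta^2\ket{11}$ of Eberhard's type. For two photons it is
\begin{equation*}
(\ket0+\theta\ket1)\otimes(\ket0+\theta\ket1)-\tfrac12\theta^4\ket{22}.
\end{equation*}
Up to higher orders in $\theta$, the state \eqref{eq:psi} is a sum of two terms, each of which is exactly coherent in one arm. Such a sum never gives two positive answers to $A_2$ and $B_2$.

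This family has the lowest possible threshold, but its violation is small. A larger violation, at the price of a few more photons, is obtained from
\begin{equation}\label{eq:phi}
\ket\phi\propto\ket{0,0}+\frac{\ket{N,0}}{\sqrt{p_A}}+\frac{\ket{0,N}}{\sqrt{p_B}}
\end{equation}
with $N_A=N_B=N$ and the tests
\begin{equation}\label{eq:tests2}
A_1=\tfrac12(\ket0-\ket N)(\bra0-\bra N),\quad A_2=\id-\proj0
\end{equation}
at both stations. This is a Hardy state \cite{Hardy1993}. It exploits Garbarino's observation that one observable may be very inefficient if the other is perfect \cite{Garbarino2010}. Here the $N$-photon encoding makes the vacuum test nearly perfect although the line is lossy.

\emph{The Protocol}.---We retain the electromechanical circuit and the two detection cavities of Ref.~\cite{Hofer2016}. Each cavity contains a qubit with a switchable dispersive coupling. A third cavity of the same kind serves as the source.

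(i)~State Preparation: The states \eqref{eq:psi} and \eqref{eq:phi} have Schmidt rank two, so one qubit can emit them as two successive pulses \cite{Schoen2005}. Write the target as $\sum_{i=0,1}s_i\ket{\chi_i}_A\ket{\chi'_i}_B$. The source is prepared in $s_0\ket{g,\chi_0}+s_1\ket{e,\chi_1}$, and its field is released as pulse $A$ while the dispersive coupling is off. A unitary then maps $\ket{g,0}\to\ket{g,\chi_0'}$ and $\ket{e,0}\to\ket{g,\chi_1'}$, and the field is released as pulse $B$. Both steps are deterministic and use established techniques for cavity control \cite{Krastanov2015,Heeres2017} and release \cite{Pfaff2017}.

(ii)~Mechanical Storage: Pulse $A$ is routed to its detection cavity. Pulse $B$ has an exponentially rising envelope and is absorbed by the mechanical oscillator under a red-sideband drive \cite{Palomaki2013a,Reed2017}. At the end of this step the entanglement is shared between a microwave field and the mechanical motion. The same drive then converts the phonons into a decaying pulse, which is caught by the second detection cavity as described in Ref.~\cite{Hofer2016}.

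(iii)~Detection: A displacement followed by a qubit $\pi$-pulse that is resonant only for an empty cavity implements $A_2$ \cite{Banaszek1999,Hofer2016}. Tuning the $\pi$-pulse to the $N_A$-photon line of the qubit \cite{Schuster2007} implements $A_1$ of Eq.~\eqref{eq:tests}. For $A_1$ of Eq.~\eqref{eq:tests2}, the vacuum test is preceded by a cavity unitary that maps $(\ket0-\ket N)/\sqrt2$ to $\ket0$.

Every run yields an outcome at both stations and enters the estimate of $S$. Pulse $B$ is read out from the oscillator by a local operation, so $S>2$ certifies photon-phonon nonlocality.

\emph{The Model}.---We include the imperfections considered in Ref.~\cite{Hofer2016}, namely photon loss, mechanical decoherence and counter-rotating terms. As there, the lines are cold and the qubit operations are ideal. For weak coupling $g\ll\kappa_{\rm LC}$, the red-sideband master equation of that work corresponds to the Langevin equations
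\begin{equation}\label{eq:langevin}
\begin{split}
\dot c_m&=-\tfrac12\Gamma'c_m-\sqrt\Gamma\,c_{\rm in}-\sqrt{\epsilon\Gamma}\,d^\dagger-\sqrt{\gamma_m}\,f,\\
c_{\rm out}&=c_{\rm in}+\sqrt\Gamma\,c_m
\end{split}
\end{equation}
for the mechanical mode $c_m$. Here $\Gamma=4g^2/\kappa_{\rm LC}$ and $\Gamma'=(1-\epsilon)\Gamma+\gamma_m$, with the mechanical linewidth $\gamma_m$. The off-resonant sideband, with vacuum input $d$, is suppressed by $\epsilon=1/[1+(4\omega_m/\kappa_{\rm LC})^2]$. The thermal input $f$ has occupation $\bar n$, and the cooperativity is $C=\Gamma/[\gamma_m(\bar n+1)]$.

Arm $A$ is a pure-loss channel. Arm $B$ consists of a line of transmissivity $\lambda_1$, the oscillator, and a line of transmissivity $\lambda_2$. For pulses long compared with $1/\Gamma'$ it is a phase-insensitive Gaussian channel (Appendix~\ref{app:transfer}), whose transmissivity and number of added noise photons are
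\begin{equation}\label{eq:channel}
\lambda_B=\lambda_1\lambda_2\frac{\Gamma^2}{\Gamma'^2},\qquad
n=2\lambda_2\frac{\Gamma(\epsilon\Gamma+\gamma_m\bar n)}{\Gamma'^2}.
\end{equation}
All transmissivities quoted below are these totals, from source to detector. For large $C$ and resolved sidebands $n\approx2\lambda_2(\epsilon+1/C)$. The initial mechanical occupation drops out, because the drive cools the oscillator while the pulse is absorbed.

\emph{Results}.---We first consider pure loss, $n=0$. Allow the source to emit any state with at most $N_A$ and $N_B$ photons, spread over any number of modes. Allow each station two arbitrary measurements with any number of outcomes. Then a Bell inequality can be violated if and only if
\begin{equation}\label{eq:main}
\Big(\frac{1-\lambda_A}{\lambda_A}\Big)^{N_A}+\Big(\frac{1-\lambda_B}{\lambda_B}\Big)^{N_B}<1.
\end{equation}
When this condition holds, the state \eqref{eq:psi} and the tests \eqref{eq:tests} give $S>2$ for every $\theta$ with
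\begin{equation}\label{eq:theta}
0<6\theta^2<p_Ap_B(1-r_A-r_B),
\end{equation}
as shown in Appendix~\ref{app:violation}. When it fails, Appendix~\ref{app:local} gives a local hidden variable model for every such state and every choice of measurements.

For equal arms the critical transmissivity is
\begin{equation}\label{eq:lambdaN}
\lambda^{(N)}=\frac1{1+2^{-1/N}}=\frac12+\frac{\ln2}{4N}+O(N^{-3}).
\end{equation}
Its values for $N=1,2,3,4$ are $0.667$, $0.586$, $0.558$ and $0.543$. For $N_A=N_B=1$, Eq.~\eqref{eq:main} reduces to the known condition $1/\lambda_A+1/\lambda_B<3$ \cite{Cabello2007}. If the photon number is unrestricted, a violation is possible exactly when both transmissivities exceed $1/2$. Additional modes never lower the threshold.

We next include the mechanical noise, using the state \eqref{eq:phi}. With $G=1+n$, the parameters of arm $B$ generalize to
\begin{equation}\label{eq:noisy}
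\begin{gathered}
p_B=\Big(\frac{\lambda_B}{G^2}\Big)^N,\quad
r_B=\frac{(1-\lambda_B/G)^N}{p_B},\quad h=\Big(\frac nG\Big)^N,\\
\Pi=\sum_{k=0}^N\binom Nk^2\Big[\frac{n(G-\lambda_B)}{\lambda_B}\Big]^k .
\end{gathered}
\end{equation}
With this $p_B$ in Eq.~\eqref{eq:phi}, Appendix~\ref{app:S} gives the exact result
\begin{equation}\label{eq:S}
S=2+\frac{1-3(r_A+r_B)-\Delta}{G\,(1+1/p_A+1/p_B)},
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Delta=4n(1/p_A-r_A)+(\Pi-1)+(2+r_A)h
\end{equation}
vanishes for $n=0$. For any $\lambda_A,\lambda_B>1/2$ one can choose $N$ such that $r_A+r_B<1/3$ at $n=0$. Since Eq.~\eqref{eq:S} is continuous in $n$, a finite cooperativity and a finite sideband resolution then suffice for $S>2$.

Table~\ref{tab:S} lists some values of Eq.~\eqref{eq:S}. For the parameters $\bar n=40$ and $\kappa_{\rm LC}/\omega_m=1/8$ used in Ref.~\cite{Hofer2016}, and the cooperativity $C=300$ quoted there from Ref.~\cite{Teufel2011}, Eq.~\eqref{eq:channel} gives $n<0.009$. The last column is therefore attainable within the model, since a station can always add noise. In particular, $S\approx2.027$ at a transmissivity of $2/3$, where by Eq.~\eqref{eq:main} every two-setting test with one photon per arm fails even without noise.

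\begin{table}[t]
\caption{CHSH value \eqref{eq:S} for $\lambda_A=\lambda_B=\lambda$ and $n$ noise photons in the mechanical arm. The dash marks the absence of a violation. In that row $n=10^{-3}$ gives $S\approx2.008$.}
\label{tab:S}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\lambda$&$N$&$S$ for $n=0$&$S$ for $n=0.01$\\
\hline
$9/10$&2&2.267&2.243\\
$3/4$&3&2.135&2.107\\
$2/3$&4&2.056&2.027\\
$3/5$&6&2.011&--\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Conclusion}.---We have determined the exact loss threshold of two-setting Bell tests at every photon number, and given an electromechanical protocol that attains it in the limit of negligible mechanical noise. The required transmissivity drops from above 90\% to any value above 50\%, the limit for two settings. The cost is a non-Gaussian source and a violation that shrinks as the threshold is approached, so that errors in the qubit operations become correspondingly more important. In the presence of thermal noise, Eq.~\eqref{eq:S} is a sufficient condition only, and the exact threshold remains open.

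The condition \eqref{eq:main} does not depend on the platform. It applies equally to optical tests, where the measurements \eqref{eq:tests} amount to displacements and photon counting.

\appendix

\section{Violation above the Threshold}
\label{app:violation}

We write $\Lambda_j$ for the pure-loss channel of arm $j$ and $\Lambda_j^\dagger$ for its adjoint. Let $\ket\psi$ denote the right-hand side of Eq.~\eqref{eq:psi}, whose norm is at most one, and let $W=\|w_A\|^2\|w_B\|^2>0$. All expectation values in this appendix refer to this unnormalized vector. Condition \eqref{eq:theta} implies $\theta^2<1/6$.

On inputs with at most $N_A$ photons, $\Lambda_A^\dagger(A_1)$ acts as $p_A\proj{N_A}$, and similarly in arm $B$. The first test therefore selects the second term of Eq.~\eqref{eq:psi}, and
\begin{align}
\mean{A_1B_1}&=p_Ap_BW,\label{eq:a1}\\
\mean{A_1\bar B_2}&=p_AW\bra{\beta}\Lambda_B(\proj{N_B})\ket{\beta},
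\end{align}
where $\ket\beta$ is the coherent state of amplitude $\sqrt{\lambda_B}\,\theta$. The state $\Lambda_B(\proj{N_B})$ is a mixture of Fock states in which the vacuum has weight $p_Br_B$. Every other Fock state $\ket k$ obeys $|\langle k|\beta\rangle|^2\le1-e^{-\beta^2}\le\theta^2$. Hence
\begin{equation}\label{eq:a2}
\begin{split}
\mean{A_1\bar B_2}&\le W(p_Ap_Br_B+\theta^2),\\
\mean{\bar A_2B_1}&\le W(p_Ap_Br_A+\theta^2).
\end{split}
\end{equation}

For the last term of Eq.~\eqref{eq:CH}, put $\ket{v_j}=\ket\theta-\ket{u_j}$ and consider the auxiliary vector
\begin{equation}
\begin{split}
\ket\Psi&=\ket{u_A}\ket{u_B}-\ket{v_A}\ket{v_B}\\
&=\ket{u_A}\ket\theta-\ket\theta\ket{v_B}.
\end{split}
\end{equation}
Loss maps $\ket\theta$ to the pure state $\ket{\sqrt{\lambda_A}\,\theta}$. The positive operator $\Lambda_A^\dagger(A_2)$ thus has zero expectation value in $\ket\theta$, and so it annihilates $\ket\theta$. The same holds in arm $B$. Consequently $Q=\Lambda_A^\dagger(A_2)\otimes\Lambda_B^\dagger(B_2)$ satisfies $Q\ket\Psi=0$ and $0\le Q\le\id$, which gives
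\begin{equation}
\mean{A_2B_2}\le\|\psi-\Psi\|^2=\|v_A\|^2\|v_B\|^2-W.
\end{equation}
From $(N+k)!\ge N!\,k!$ we have $\|v_j\|^2\le e^{\theta^2}\|w_j\|^2$, and therefore
\begin{equation}\label{eq:a3}
\mean{A_2B_2}\le W(e^{2\theta^2}-1)\le4\theta^2W.
\end{equation}

We insert Eqs.~\eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3} into the right-hand side of Eq.~\eqref{eq:CH}. The resulting lower bound is positive by Eq.~\eqref{eq:theta}, and normalizing the state can only increase it. We obtain
\begin{equation}
S\ge2+4W\big[p_Ap_B(1-r_A-r_B)-6\theta^2\big]>2.
\end{equation}

\section{Local Model below the Threshold}
\label{app:local}

We show that for $r_A+r_B\ge1$ the output state is a mixture of two states, each of which has a local model because one of the two stations could perform both of its measurements at once. Symmetrizing between the stations in this way is the idea behind the model of Massar and Pironio for inefficient detectors \cite{Massar2003}. The new element is a decomposition that works for partial loss of multiphoton states.

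\subsection{Loss of One Half}

Let $\hat n$ be the total photon number of an arm with modes $a_i$, and define the completely positive maps
\begin{equation}
\mathcal J\rho=\sum_ia_i\rho a_i^\dagger,\qquad\mathcal R_x\rho=x^{\hat n/2}\rho\,x^{\hat n/2}.
\end{equation}
They obey $\mathcal J\mathcal R_x=x\mathcal R_x\mathcal J$ and are bounded on states with a bounded photon number. The pure-loss channel is
\begin{equation}
\Lambda_\lambda=\mathcal R_\lambda e^{(1-\lambda)\mathcal J}=\sum_l\Lambda^{(l)},\quad
\Lambda^{(l)}=\frac{(1-\lambda)^l}{l!}\mathcal R_\lambda\mathcal J^l,
\end{equation}
where $\Lambda^{(l)}$ describes the loss of exactly $l$ photons.

Any state proportional to $(\mathrm{id}\otimes\Lambda_{1/2})\tau$ with $\tau\ge0$ is local when station $B$ has two settings \cite{Terhal2003}. To see this, send arm $B$ of $\tau$ through a balanced beam splitter and perform $B$'s first measurement on one output and the second on the other. Either output shares the given state with $A$. The pair of results serves as the hidden variable, and $A$ responds according to its conditional state. Since $\Lambda_\lambda=\Lambda_{1/2}\Lambda_{2\lambda}$ for $\lambda\le1/2$, this settles the case in which one transmissivity is at most $1/2$, for any photon number.

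In the remaining case, the ratios $\mu_j=(1-\lambda_j)/\lambda_j$ are smaller than one. They are also nonzero, because $\mu_A^{N_A}+\mu_B^{N_B}\ge1$. For each arm and each integer $s\ge0$ define the reweighted map
\begin{equation}
\mathcal E_s=\sum_l\mu^{-l}\binom ls\Lambda^{(l)}=\mathcal R_\lambda e^{\lambda\mathcal J}\frac{(\lambda\mathcal J)^s}{s!}.
\end{equation}
The commutation rule gives $\Lambda_{1/2}\mathcal R_{2\lambda}=\mathcal R_\lambda e^{\lambda\mathcal J}$, so that
\begin{equation}\label{eq:Es}
\mathcal E_s=\Lambda_{1/2}\,\mathcal R_{2\lambda}\frac{(\lambda\mathcal J)^s}{s!}.
\end{equation}
Each $\mathcal E_s$ is thus a completely positive map followed by a loss of one half.

\subsection{Decomposition of the Output State}

We construct coefficients $F_s(k)\ge0$ and $F'_s(l)\ge0$ such that
\begin{equation}\label{eq:split}
\mu_A^k\mu_B^l=\sum_{s\ge0}\Big[F_s(k)\binom ls+F'_s(l)\binom ks\Big]
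\end{equation}
for all $0\le k\le N_A$ and $0\le l\le N_B$. With $\delta_j=1-\mu_j$, the binomial theorem gives
\begin{equation}\label{eq:double}
\mu_A^k\mu_B^l=\sum_{q,q'\ge0}(-\delta_A)^q(-\delta_B)^{q'}\binom kq\binom l{q'}.
\end{equation}
Define
\begin{equation}
T^j_s(k)=\sum_{q\ge s}(-\delta_j)^{q-s}\binom kq .
\end{equation}
The terms of Eq.~\eqref{eq:double} with $q\ge q'$ sum to $\sum_s(\delta_A\delta_B)^sT_s^A(k)\binom ls$, and those with $q'\ge q$ to $\sum_s(\delta_A\delta_B)^sT_s^B(l)\binom ks$. The diagonal terms have now been counted twice. We subtract a fraction $r_A$ of them from the first sum and a fraction $1-r_A$ from the second. This yields Eq.~\eqref{eq:split} with
\begin{equation}
\begin{split}
F_s(k)&=(\delta_A\delta_B)^s\Big[T_s^A(k)-r_A\binom ks\Big],\\
F'_s(l)&=(\delta_A\delta_B)^s\Big[T_s^B(l)-(1-r_A)\binom ls\Big].
\end{split}
\end{equation}

It remains to check the signs. For $s>k$ both $T_s^j(k)$ and $\binom ks$ vanish. For $s\le k$, the quantity $(-\delta_j)^sT^j_s(k)$ is what is left of $(1-\delta_j)^k$ after its Taylor terms of degree below $s$ are removed. By Lagrange's form of the remainder there is a $\xi\in[0,\delta_j]$ with
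\begin{equation}
T_s^j(k)=\binom ks(1-\xi)^{k-s}\ge\binom ks\mu_j^{N_j}=\binom ksr_j
\end{equation}
for $k\le N_j$. Hence $F_s\ge0$, and $F_s'\ge0$ follows from $r_B\ge1-r_A$.

For an input $\rho$ with at most $N_A$ and $N_B$ photons, the output is the sum of $(\Lambda_A^{(k)}\otimes\Lambda_B^{(l)})\rho$ over $k\le N_A$ and $l\le N_B$. We divide Eq.~\eqref{eq:split} by $\mu_A^k\mu_B^l$ and insert the resulting expression for $1$ into each term, which gives
\begin{equation}
\begin{split}
(\Lambda_A\otimes\Lambda_B)\rho={}&\sum_{s,k}\mu_A^{-k}F_s(k)\,(\Lambda_A^{(k)}\otimes\mathcal E_s^B)\rho\\
&+\sum_{s,l}\mu_B^{-l}F'_s(l)\,(\mathcal E_s^A\otimes\Lambda_B^{(l)})\rho .
\end{split}
\end{equation}
By Eq.~\eqref{eq:Es}, the first sum has the form $(\mathrm{id}\otimes\Lambda_{1/2})\tau$ and the second the form $(\Lambda_{1/2}\otimes\mathrm{id})\tau'$, with $\tau,\tau'\ge0$. Their traces add up to one. The output is therefore a mixture of two states that are local for two settings per station, which proves that Eq.~\eqref{eq:main} is necessary.

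\section{Transfer through the Mechanical Oscillator}
\label{app:transfer}

Let the drive be switched on at $t=-\tau_0$, and let the incoming and outgoing pulses occupy the modes
\begin{equation}
\begin{split}
b_{\rm in}&=\sqrt{\Gamma'}\int_{-\infty}^0\!dt\,e^{\Gamma't/2}c_{\rm in}(t),\\
b_{\rm out}&=\sqrt{\Gamma'}\int_0^\infty\!dt\,e^{-\Gamma't/2}c_{\rm out}(t).
\end{split}
\end{equation}
Integrating Eq.~\eqref{eq:langevin} shows that the initial operator $c_m(-\tau_0)$ enters $c_m(0)$ with amplitude $e^{-\Gamma'\tau_0/2}$. We take the limit $\Gamma'\tau_0\to\infty$. Then $b_{\rm in}$ enters $c_m(0)$ with amplitude $-\sqrt{\Gamma/\Gamma'}$, and $c_m(0)$ enters $b_{\rm out}$ with amplitude $\sqrt{\Gamma/\Gamma'}$. The sign is absorbed in the phase reference of station $B$. All other inputs are independent Gaussian noises without a preferred phase, so the transfer is a phase-insensitive Gaussian channel of transmissivity $(\Gamma/\Gamma')^2$.

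Its added noise is the occupation of $b_{\rm out}$ for vacuum input. In that case the oscillator is stationary, with
\begin{equation}
\mean{c_m^\dagger(t)c_m(t')}=n_fe^{-\Gamma'|t-t'|/2},\quad n_f=\frac{\epsilon\Gamma+\gamma_m\bar n}{\Gamma'}.
\end{equation}
The vacuum field $c_{\rm in}$ does not contribute to normally ordered moments, and so
\begin{equation}
\begin{split}
\mean{b_{\rm out}^\dagger b_{\rm out}}&=\Gamma\Gamma'n_f\int_0^\infty\!\!dt\!\int_0^\infty\!\!dt'\,e^{-\Gamma'\max(t,t')}\\
&=2\Gamma n_f/\Gamma'.
\end{split}
\end{equation}
The first line attenuates the signal by $\lambda_1$, and the second attenuates both signal and noise by $\lambda_2$. This gives Eq.~\eqref{eq:channel}.

\section{Evaluation of $S$ with Thermal Noise}
\label{app:S}

A phase-insensitive channel $\Lambda$ with transmissivity $\lambda$ and $n$ noise photons equals a pure loss $\lambda/G$ followed by a quantum-limited amplifier of gain $G=1+n$ \cite{Caruso2006}. The amplifier has the Kraus operators \cite{Ivan2011}
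\begin{equation}
K_k\ket m=\binom{m+k}k^{1/2}\Big(\frac nG\Big)^{k/2}G^{-(m+1)/2}\ket{m+k}.
\end{equation}
Composing the two maps and using the abbreviations \eqref{eq:noisy}, with the arm index dropped, we find
\begin{equation}
\begin{aligned}
\bra0\Lambda(\proj0)\ket0&=1/G,\\
\bra0\Lambda(\proj N)\ket0&=pr/G,\\
\bra N\Lambda(\proj0)\ket N&=h/G,\\
\bra N\Lambda(\proj N)\ket N&=p\,\Pi/G,\\
\bra N\Lambda(\ket N\bra0)\ket0&=\sqrt p/G.
\end{aligned}
\end{equation}
The $k$th term of $\Pi$ describes the loss and subsequent gain of $k$ photons. Apart from the conjugate of the last line, all other elements between $\ket0$ and $\ket N$ vanish by phase covariance.

We represent operators by their matrix elements between the vectors $\ket0$ and $\ket N/\sqrt p$, labelled $0$ and $1$. The identity is then $\mathrm{diag}(1,1/p)$, and the tests \eqref{eq:tests2} become
\begin{equation}
\begin{split}
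\Lambda^\dagger(\bar B_2)&\to\frac1G\begin{pmatrix}1&0\\0&r\end{pmatrix},\\
\Lambda^\dagger(B_1)&\to\frac1{2G}\begin{pmatrix}1+h&-1\\-1&\Pi+r\end{pmatrix}.
\end{split}
\end{equation}
Arm $A$ is the special case $G=\Pi=1$, $h=0$. For real symmetric matrices $X$ and $Y$, the expectation value in the state \eqref{eq:phi} is
\begin{multline}
Z\mean{X\otimes Y}=X_{00}Y_{00}+X_{11}Y_{00}+X_{00}Y_{11}\\
+2(X_{01}Y_{00}+X_{00}Y_{01}+X_{01}Y_{01}),
\end{multline}
with $Z=1+1/p_A+1/p_B$. The four probabilities follow as
\begin{equation}
\begin{aligned}
GZ\mean{A_1B_1}&=\tfrac14\big[\Pi+(1+h)r_A+r_B\big],\\
GZ\mean{A_1\bar B_2}&=\tfrac12(r_A+r_B),\\
GZ\mean{\bar A_2B_1}&=\tfrac12\big[\Pi+(1+h)(1+r_A)+r_B-2\big],\\
GZ\mean{A_2B_2}&=n(1/p_A-r_A).
\end{aligned}
\end{equation}
Inserting them into Eq.~\eqref{eq:CH} gives Eqs.~\eqref{eq:S} and \eqref{eq:Delta}.

\end{document}
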